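\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\newcommand{\bs}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\va}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\tf}{T_{\varphi}}
\newcommand{\tfs}{T_{\varphi,\mathcal{S}}}
\newcommand{\WM}{\mathrm{WM}}

\begin{document}

\title{Relative squares of joinings and\\
lifting multipliers by Rokhlin cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Austin and Lema\'nczyk proved that a Rokhlin extension inherits the
multiplier property from its base when the underlying group extension
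is ergodic and has countably many $L^\infty$-eigenvalues. We give a
short, self-contained proof. Passing to the relative square of a
joining reduces the theorem to the elementary argument that lifts
disjointness. No finite-rank modules, Mackey actions or ergodic
decompositions are needed.
\end{abstract}

\section*{Introduction}

Let $T$ be an ergodic measure-preserving automorphism of a standard
Borel probability space $(X,\mu)$, and let $G$ be a locally compact
second countable group with left Haar measure $\lambda_G$. A
measurable map $\va:X\to G$, called a \emph{cocycle}, defines the
group extension
\[
\tf(x,g)=(Tx,\va(x)g)
\]
of $(X\times G,\mu\ot\lambda_G)$. The cocycle is \emph{ergodic} if
$\tf$ is. Together with a measurable representation
$\cs=(S_g)_{g\in G}$ of $G$ by measure-preserving automorphisms of a
standard probability space $(Y,\nu)$, it also defines the
\emph{Rokhlin extension}
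\[
\tfs(x,y)=(Tx,S_{\va(x)}y)
\]
of $(X\times Y,\mu\ot\nu)$.

A \emph{joining} of several probability-preserving automorphisms is
an invariant probability measure for their Cartesian product which
has the given measures as marginals. Two automorphisms are
\emph{disjoint} \cite{Fu67} if product measure is their only joining.
For a class $\cf$ of automorphisms, $\cf^\perp$ consists of those
disjoint from every member of $\cf$. One calls $T$ a
\emph{multiplier} of $\cf^\perp$, and writes $T\in\cm(\cf^\perp)$, if
every ergodic joining $T\vee S'$ with $S'\in\cf^\perp$ belongs to
$\cf^\perp$. We write $\WM$ for the class of weakly mixing
automorphisms.

Glasner and Weiss \cite{GW} found non-distal members of $\WM^\perp$,
and Glasner \cite{Gl} found non-distal multipliers of this class.
Lema\'nczyk and Parreau \cite{LP03} then constructed a Rokhlin
extension of a rotation which lies in $\WM^\perp$ but is not a
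multiplier. In their example $\tf$ has uncountably many
$L^\infty$-eigenvalues. Danilenko and Lema\'nczyk \cite{DL} showed
that over a rotation an ergodic cocycle with only countably many such
eigenvalues always produces multipliers. Austin and Lema\'nczyk
\cite{AL} extended this to an arbitrary base (see Theorem~\ref{main}
below):

\medskip
\emph{Let $\va$ be ergodic, let $\tf$ have countably many
$L^\infty$-eigenvalues, and let $\cf\subset\WM$. If
$T\in\cm(\cf^\perp)$, then $\tfs\in\cm(\cf^\perp)$.}
\medskip

The difficulty in this theorem is the auxiliary system $S'$, about
whose interaction with $\va$ nothing is known. The proof in \cite{AL}
regards $\va$ as a cocycle over $T\vee S'$, where it need not be
ergodic. It passes to the non-singular ergodic components of the
resulting group extension and bounds their eigenvalue groups using a
non-singular Rokhlin skew-product theorem and finite-rank modules. It
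then draws on the description of invariant measures by the Mackey
action.

In the present paper we remove $S'$ instead. Given a joining of
$\tfs$, $S'$ and $R\in\cf$, we take two copies of it that are
conditionally independent over $T\vee S'$, and then discard the
coordinate of $S'$. What remains is a problem of lifting disjointness
over $T$ itself, with $\cs$ and $R$ replaced by $\cs\times\cs$ and
$R\times R$. Since $R\times R$ is weakly mixing, this problem is
settled by a single invariant function. The only group extension that
occurs is $\tf$.

The ingredients are known, and we prove them in full.
Lemma~\ref{product} is a case of Keane's ergodic multiplier theorem
\cite[Theorem~2.7.1]{Aa}, which \cite{AL} also uses.
Lemma~\ref{lift} is the familiar argument with conditional measures
from the work on Rokhlin cocycles \cite{LL,LP03,DL}; a version for
non-ergodic cocycles is \cite[Lemma~3]{AL}. Computing the norm of a
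conditional expectation on a relative square is a standard device
\cite{Fu77}, and relatively independent joinings also underlie the
multiplier theorems that come from Parreau's work on mixing (see
\cite{FMZ}). Our contribution is the reduction in
Proposition~\ref{square}, which as far as we know has not been applied
to this theorem before.

\section{Products with a non-singular automorphism}

For a non-singular automorphism $Q$, let $e(Q)$ be the set of
$c\in\bs^1$ such that $v\circ Q=cv$ for some non-zero
$v\in L^\infty$. Both $e(Q)$ and ergodicity depend only on the measure
class. The next lemma therefore applies to $Q=\tf$, once
$\mu\ot\lambda_G$ is replaced by an equivalent probability measure.

\begin{Lemma}\label{product}
Let $Q$ be an ergodic non-singular automorphism of a standard
probability space $(\Omega,m)$ with $e(Q)$ countable. If $R$ is a
weakly mixing automorphism of $(Z,\rho)$, then $Q\times R$ is ergodic.
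\end{Lemma}

\begin{proof}
Let $F$ be a bounded $Q\times R$-invariant function. With
$F_\omega=F(\omega,\cdot)$ and $Uh=h\circ R$, invariance reads
$UF_{Q\omega}=F_\omega$.

Fix $f\in L^2(\rho)$ of mean zero. By weak mixing its spectral measure
$\sigma$ has no atoms. Let $P:L^2(\rho)\to L^2(\bs^1,\sigma)$ be the
orthogonal projection onto the closed span of
$\{U^nf:n\in\mathbb{Z}\}$, followed by the spectral isomorphism
$U^nf\mapsto t^n$. Then $PUh=t\cdot Ph$ and
$\langle h,f\rangle=\int Ph\,d\sigma$. Hence
$u(\omega,t)=(PF_\omega)(t)$ defines an element of
$L^2(m;L^2(\sigma))=L^2(m\ot\sigma)$ with
\[
u(Q\omega,t)=\bar t\,u(\omega,t)\qquad m\ot\sigma\text{-a.e.}
\]
For $\sigma$-a.e.\ $t$, the bounded function
$u(\cdot,t)/(1+|u(\cdot,t)|)$ is thus either zero or an eigenfunction
of $Q$ with eigenvalue $\bar t$. As $e(Q)$ is countable and $\sigma$
has no atoms, $u=0$. So $\langle F_\omega,f\rangle=0$ for a.e.\
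$\omega$.

Letting $f$ run through an orthonormal basis of the functions of mean
zero, we see that $F$ depends only on $\omega$. It is then constant,
by the ergodicity of $Q$.
\end{proof}

\section{Cocycles and invariant measures}

From now on automorphisms are Borel bijections and $\va$ is Borel. By
Mackey's point realization theorem \cite{Ma}, a measurable
representation of $G$ by automorphisms of $(Y,\nu)$ is induced, on an
isomorphic standard model of this space, by a Borel action
$G\times Y\to Y$. We work with such a model. Let $\cp(Y)$ be the
standard Borel space of probability measures on $Y$. Taking images of
measures gives a Borel action $(g,\theta)\mapsto S_g\theta$ on
$\cp(Y)$.

We will use the following fact twice. Suppose that a probability
measure $\kappa=\int\delta_b\ot\kappa_b\,d\eta(b)$ on a product of two
standard Borel spaces is invariant under a Borel automorphism
$(b,a)\mapsto(Vb,\Theta_ba)$, where $V$ is invertible. Then
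\begin{equation}\label{equiv}
\kappa_{Vb}=\Theta_b\kappa_b\qquad\text{for $\eta$-a.e. }b.
\end{equation}
Indeed, $\eta$ is $V$-invariant, so both
$\int\delta_{Vb}\ot\kappa_{Vb}\,d\eta(b)$ and
$\int\delta_{Vb}\ot\Theta_b\kappa_b\,d\eta(b)$ equal $\kappa$, and
disintegrations are unique.

In the next lemma no measure on $Y$ is prescribed.

\begin{Lemma}\label{lift}
Let $R$ be an automorphism of $(Z,\rho)$ such that $\tf\times R$ is
ergodic, and let $\cs$ be any Borel action of $G$ on a standard Borel
space $Y$. Let $\kappa$ be a $\tfs\times R$-invariant probability
measure on $X\times Y\times Z$ whose marginal on $X\times Z$ is
$\mu\ot\rho$. Then under $\kappa$ the coordinate $y$ is independent of
$(x,z)$.
\end{Lemma}

\begin{proof}
Let $\kappa_{x,z}\in\cp(Y)$ be the conditional law of $y$ given
$(x,z)$. By \eqref{equiv}, $\kappa_{Tx,Rz}=S_{\va(x)}\kappa_{x,z}$
for $\mu\ot\rho$-a.e.\ $(x,z)$. Therefore the Borel map
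\[
X\times G\times Z\to\cp(Y),\qquad
(x,g,z)\mapsto S_g^{-1}\kappa_{x,z}
\]
is $\tf\times R$-invariant, and so is a.e.\ equal to a single measure
$\theta$. By Fubini's theorem there is a $g\in G$ with
$\kappa_{x,z}=S_g\theta$ for a.e.\ $(x,z)$. Thus $\kappa_{x,z}$ does
not depend on $(x,z)$.
\end{proof}

\section{Joinings and lifting multipliers of $\cf^\perp$}

We now bring in a third automorphism $S'$, acting on $(Y',\nu')$. It
is completely arbitrary.

\begin{Prop}\label{square}
Let $R$ be an automorphism of $(Z,\rho)$ such that
$\tf\times R\times R$ is ergodic, and let $\kappa$ be a joining of
$\tfs$, $S'$ and $R$. If under $\kappa$ the coordinate $z$ is
independent of $(x,y')$, then it is independent of $(x,y,y')$.
\end{Prop}

\begin{proof}
Write $w=(x,y')$ and $V=T\times S'$. Let $\eta$ be the law of $w$, and
let $\kappa_w\in\cp(Y\times Z)$ be the conditional law of $(y,z)$
given $w$. Define a probability measure on the space of points
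$(x,y_1,z_1,y_2,z_2)$ by
\[
\widehat\kappa=\int\delta_x\ot\kappa_w\ot\kappa_w\,d\eta(w).
\]
This is the relative square of $\kappa$ over $w$, with $y'$ omitted.

By \eqref{equiv}, $\kappa_{Vw}=(S_{\va(x)}\times R)\kappa_w$ for
a.e.\ $w$. Since $\eta$ is $V$-invariant, it follows that
$\widehat\kappa$ is invariant under
\[
(x,y_1,z_1,y_2,z_2)\mapsto
(Tx,S_{\va(x)}y_1,Rz_1,S_{\va(x)}y_2,Rz_2).
\]
By hypothesis the $Z$-marginal of a.e.\ $\kappa_w$ is $\rho$, so
$(x,z_1,z_2)$ has law $\mu\ot\rho\ot\rho$ under $\widehat\kappa$.
Lemma~\ref{lift} therefore applies to the action
$(S_g\times S_g)_{g\in G}$ and the automorphism $R\times R$. It shows
that $(y_1,y_2)$ is independent of $(z_1,z_2)$ under $\widehat\kappa$.

Let $h$ and $f$ be bounded real Borel functions on $Y$ and $Z$, with
$\int f\,d\rho=0$. Then
\begin{align*}
\int\Big(\int h(y)f(z)\,d\kappa_w\Big)^2d\eta(w)
&=\int h(y_1)h(y_2)\,f(z_1)f(z_2)\,d\widehat\kappa\\
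&=\int h(y_1)h(y_2)\,d\widehat\kappa\cdot
\Big(\int f\,d\rho\Big)^2=0.
\end{align*}
Hence $\int b(w)h(y)f(z)\,d\kappa=0$ for every bounded Borel function
$b$. Taking $b$ and $h$ to be indicator functions and
$f=1_D-\rho(D)$ for a Borel set $D\subset Z$, we conclude that $z$ is
independent of $(w,y)$.
\end{proof}

The main result follows at once.

\begin{Th}[Austin--Lema\'nczyk]\label{main}
Let $T$ be an ergodic automorphism of $(X,\mu)$, let $\va:X\to G$ be
an ergodic cocycle with $e(\tf)$ countable, and let $\cs$ be a
measurable representation of $G$ by measure-preserving automorphisms
of $(Y,\nu)$. Then for every class $\cf\subset\WM$,
\[
T\in\cm(\cf^\perp)\quad\Longrightarrow\quad\tfs\in\cm(\cf^\perp).
\]
\end{Th}

\begin{proof}
Let $S'\in\cf^\perp$, let $\tfs\vee S'$ be an ergodic joining, and let
$\kappa$ be any joining of this system with some $R\in\cf$. The factor
$T\vee S'$ of $\tfs\vee S'$ is an ergodic joining of $T$ and $S'$, so
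it is disjoint from $R$ by the assumption on $T$. Thus $z$ is
independent of $(x,y')$ under $\kappa$.

Since $R\times R$ is weakly mixing, $\tf\times R\times R$ is ergodic
by Lemma~\ref{product}. Proposition~\ref{square} now shows that $z$ is
independent of $(x,y,y')$. So $\tfs\vee S'$ is disjoint from $R$.
\end{proof}

The case $\cf=\{R\}$ is Theorem~4 of \cite{AL}, and the general case
is the form announced in the introduction of that paper.

\begin{Remark}\label{erg}
In \cite{AL} the representation $\cs$ is assumed ergodic. We did not
use this assumption. It serves to make $\tfs$ ergodic, a known fact
which can also be read off from Lemma~\ref{lift} with $Z$ a point.

Indeed, let $\kappa$ be the normalized restriction of $\mu\ot\nu$ to
an invariant set of positive measure. Its $X$-marginal is
$T$-invariant and absolutely continuous, so it equals $\mu$. The proof
of the lemma gives $\kappa=\mu\ot\nu_1$, where $\nu_1=S_g\theta$ for
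a.e.\ $g$. Given $g_0\in G$, choose $g$ so that this holds for both
$g$ and $g_0g$; then $S_{g_0}\nu_1=\nu_1$. As $\nu_1\ll\nu$, the
ergodicity of $\cs$ forces $\nu_1=\nu$, and the invariant set has full
measure.
\end{Remark}

The application to joining primeness in \cite{AL} is obtained in the
same way. An ergodic $T$ has the \emph{JP property} \cite{LPR} if, in
each of its ergodic joinings with a Cartesian product $R_1\times R_2$
of weakly mixing automorphisms, one of $R_1,R_2$ is independent of the
joining of $T$ with the other.

\begin{Cor}
Let $\va$ be as in Theorem~\ref{main} and let $\cs$ be ergodic. If $T$
has the JP property, then $\tfs$ has it too.
\end{Cor}

\begin{proof}
By Remark~\ref{erg}, $\tfs$ is ergodic. An ergodic joining of $\tfs$
with $R_1\times R_2$ projects to an ergodic joining of $T$ with
$R_1\times R_2$, in which, say, $R_1$ is independent of $T\vee R_2$.
Apply Lemma~\ref{product} and Proposition~\ref{square} with $R=R_1$
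and $S'=R_2$.
\end{proof}

\appendix
\section{Appendix: Eigenvalues of relatively finite
measure-preserving extensions}

The main intermediate result of \cite{AL}, Theorem~2 there, plays no
part above. Since it has been applied elsewhere \cite{LP12}, we note
that it too can be proved without modules. The final appeal to
separability is the same as in \cite{AL}.

\begin{Prop}
Let $Q$ be an ergodic non-singular automorphism of a standard
probability space $(\Omega,m)$. Let $\ca$ be an invariant
$\sigma$-algebra such that $d(m\circ Q)/dm$ is $\ca$-measurable. Then
$e(Q)/e(Q|_\ca)$ is countable.
\end{Prop}

\begin{proof}
Put $\alpha=d(m\circ Q)/dm$, so that
$\int_{QA}v\,dm=\int_A(v\circ Q)\alpha\,dm$. Apply this to a bounded
$v$ and to $\E(v\,|\,\ca)$, for all $A\in\ca$. Since $\alpha$ is
positive and $\ca$-measurable, we get
$\E(v\circ Q\,|\,\ca)=\E(v\,|\,\ca)\circ Q$.

Let $v,v'$ be bounded eigenfunctions whose eigenvalues $c,c'$ lie in
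different cosets of $e(Q|_\ca)$. The function
$k=\E(v\overline{v'}\,|\,\ca)$ is bounded and satisfies
$k\circ Q=c\overline{c'}k$, so $k=0$. In particular $v\perp v'$ in
$L^2(m)$. As this space is separable, $e(Q)$ contains only countably
many cosets.
\end{proof}

\end{document}
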